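\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ga}{\gamma}
\newcommand{\SK}{\operatorname{SK}_1}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\sep}{\mathrm{sep}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unitary $\SK$ by Hensel's lemma]
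{Unitary $\boldsymbol{\SK}$ of valued division algebras\\ by Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hazrat and Wadsworth proved that passage to the associated graded algebra preserves the reduced unitary Whitehead group of a tame henselian division algebra. A direct proof of their theorem is given here, for all value groups and all residue characteristics. The main step writes a $1$-unit with symmetric reduced norm as a product of symmetric elements, by applying Hensel's lemma to a suitable basis. Neither the Congruence Theorem for $\SK$ nor any information about multiplicative commutators is needed.
\end{abstract}

\maketitle

\section{Introduction}

Platonov's calculations of the reduced Whitehead group $\SK(D)$ in \cite{P} rest on his Congruence Theorem, which allows one to discard the $1$-units of a valued division algebra $D$. Yanchevski\u\i\ \cite{Y} developed a unitary counterpart of this theory over henselian discretely valued fields. Hazrat and Wadsworth then removed the restriction on the value group, by comparing $D$ with its associated graded algebra $\gr(D)$. Their theorem \cite[Th.~3.5]{HW2} states that
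\begin{equation}\label{iso}
\SK(D,\tau)\ \cong\ \SK(\gr(D),\wt\tau)
\end{equation}
whenever $D$ is tame over its henselian center $K$, the involution $\tau$ is unitary, and $K$ is tamely ramified over the fixed field $F=K^\tau$, which is also assumed henselian.

The difficulty in \eqref{iso} is to show that a $1$-unit with reduced norm in $F$ is a product of symmetric elements. In \cite{HW2} this is deduced from two substantial theorems. One is the theorem of Platonov and Yanchevski\u\i\ that every multiplicative commutator is a product of symmetric elements (see \cite[Prop.~17.26]{KMRT}). The other is the Congruence Theorem for $\SK$ of an arbitrary tame division algebra. This was stated by Ershov \cite{E} and proved in \cite[Appendix~B]{HW1}, which is still the reference given for it in \cite[\S4]{KKW}. A short proof was known when the residue characteristic does not divide the index \cite{H}.

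We prove \eqref{iso} in the same generality (Th.~\ref{main}) without either theorem, and without decomposing $D$ or choosing a maximal subfield. Let $n$ be the index of $D$, and let $N=2n^2=[D:F]$. The argument has three steps.

\begin{itemize}
\item If $u_1,\dots,u_N$ is an $F$-basis of $D$ compatible with the valuation, then by Hensel's lemma every $1$-unit is a product $(1+t_1u_1)\cdots(1+t_Nu_N)$ with $t_i\in F$ (Lemma~\ref{hensel}).

\smallskip

\item The basis can be chosen so that each $u_i$ with $i<N$ is a product $ss'$ of two symmetric elements (Lemma~\ref{basis}). The corresponding factor $1+t_iss'=s(s^{-1}+t_is')$ is then also such a product.

\smallskip

\item If the reduced norm of the $1$-unit lies in $F$, then $t_N=0$ (Prop.~\ref{congruence}).
\end{itemize}

Apart from textbook facts on valuations and central simple algebras, we quote only the graded description of tameness and Hensel's lemma in several variables. Both are stated in \S\ref{valued}. As a by-product, the first step yields a one-paragraph proof of the nonunitary Congruence Theorem (Remark~\ref{nonunitary}).

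The reduction of \eqref{iso} to a statement about $1$-units, and the lifting of symmetric elements by averaging, are taken from \cite{HW2}. The facts on reduced norms in \S\ref{norms} are essentially known (see \cite{E} and \cite[Cor.~4.4, Cor.~4.7]{HW1}), and we include short proofs. Applying Hensel's lemma to a product map that is smooth at the identity is a familiar device in the theory of algebraic groups. For related specialization theorems, see \cite{GS} and \cite[Th.~2.4]{C}; these assume a reductive model, which is not available here in general. Our contribution is the choice of basis, and its use with a weighted form of Hensel's lemma that accommodates the ramification of $D$.

\section{Preliminaries}

Throughout, $D$ is a division algebra of index $n$ with center $K$, and $v$ is a henselian valuation on $K$. Its unique extension to $D$ is also written $v$, and $v(0)=\infty$. We assume that $D$ is tame over $K$. The involution enters in \S\ref{invol}.

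\subsection{Valued and graded division algebras}\label{valued}

We write $V_D$, $M_D$, $\ov D$ and $\Gamma_D$ for the valuation ring, its maximal ideal, the residue ring and the value group, and similarly for fields. Put
$$
\sE\ =\ \gr(D)\ =\ \textstyle\bigoplus\limits_{\ga\in\Gamma_D}D^{\ge\ga}/D^{>\ga},
\qquad \sT\ =\ \gr(K),
$$
where $D^{\ge\ga}$ and $D^{>\ga}$ consist of the elements of value $\ge\ga$ and $>\ga$. The \emph{leading form} $\wt a$ of $a\in D^*$ is its class in degree $v(a)$. The units of $\sE$ are its nonzero homogeneous elements, and $\rho\colon D^*\to\sE^*$, $a\mapsto\wt a$, is an epimorphism with kernel $1+M_D$.

Let $L$ be a subfield of $K$. If $\wt u_1,\dots,\wt u_r$ are linearly independent over $\gr(L)$, then
\begin{equation}\label{split}
v\big(\textstyle\sum_i t_iu_i\big)\ =\ \min_i\, v(t_iu_i)\qquad\text{for all }t_i\in L,
\end{equation}
because the leading forms of the terms of least value cannot cancel. In particular, the $u_i$ are linearly independent over $L$.

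The tameness of $D$ is used only through its graded description \cite[Prop.~4.3]{HwW}:
\begin{equation}\label{tame}
Z(\sE)=\sT\qquad\text{and}\qquad[\sE:\sT]=n^2.
\end{equation}
Thus, if $q(\sT)$ is the quotient field of $\sT$, then $Q=\sE\otimes_\sT q(\sT)$ is a central division algebra of index $n$ over $q(\sT)$. The reduced norm and trace of $\sE$ are the restrictions of those of $Q$.

We use Hensel's lemma in the following standard form (see, e.g., \cite[Th.~24]{K}).

\begin{enumerate}
\item[(H)] \emph{Let $L$ be a henselian valued field, and let $g_1,\dots,g_r\in V_L[Y_1,\dots,Y_r]$. If each $g_k(0)$ lies in $M_L$ and the Jacobian matrix at $0$ is invertible over $V_L$, then the $g_k$ have exactly one common zero with all coordinates in $M_L$.}
\end{enumerate}

Recall also that the separable closure $L_\sep$ of a henselian field $L$ is henselian, and that its value group is the divisible hull of $\Gamma_L$ (see \cite[\S3.2]{EP}).

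\subsection{Reduced norms}\label{norms}

For $a$ in $D$ or in $\sE$, write the reduced characteristic polynomial of $-a$ as
$$
P_a\ =\ X^n+c_1(a)X^{n-1}+\dots+c_n(a).
$$
So $c_1=\Trd$ and $c_n=\Nrd$, and $\Nrd(1+xa)=1+\sum_i c_i(a)x^i$ for central $x$.

\begin{lemma}\label{charpoly}
Let $a\in D^*$ and $\ga=v(a)$. Then $v(c_i(a))\ge i\ga$, and the class of $c_i(a)$ in degree $i\ga$ is $c_i(\wt a)$. In particular, $\Nrd_D(a)$ has leading form $\Nrd_\sE(\wt a)$.
\end{lemma}

\begin{proof}
Give $K[X]$ the valuation $v(\sum b_iX^i)=\min_i(v(b_i)+i\ga)$. Its graded ring is $\sT[X]$, with $X$ in degree $\ga$. Choose a homogeneous $\sT$-basis $\wt e_1,\dots,\wt e_{n^2}$ of $\sE$. By \eqref{split} and \eqref{tame}, the $e_i$ form a $K$-basis of $D$. Let $A$ and $A'$ be the matrices of left multiplication by $a$ and by $\wt a$ in these bases.

By \eqref{split}, the $(i,j)$ entry of $XI+A$ has value at least $\ga+v(e_j)-v(e_i)$, and its class in that degree is the $(i,j)$ entry of $XI+A'$. These degrees sum to $n^2\ga$ along any permutation. Hence $\det(XI+A)=P_a^{\,n}$ has value $n^2\ga$ and leading form $\det(XI+A')=P_{\wt a}^{\,n}$. It follows that $v(P_a)=n\ga$, and that the leading form of $P_a$ is a monic polynomial with the same $n$-th power as $P_{\wt a}$. By unique factorization in $q(\sT)[X]$, it equals $P_{\wt a}$. The last assertion follows since $\Nrd_\sE(\wt a)\ne0$.
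\end{proof}

The homogeneous elements of $\sE$ span $Q$, so there is $a\in D^*$ with $\Trd_\sE(\wt a)\neq0$. By Lemma~\ref{charpoly}, this trace is the leading form of $\Trd_D(a)$, which has value $v(a)$. We fix $y=a/\Trd_D(a)$ for the rest of the paper. It satisfies
\begin{equation}\label{y}
v(y)=0,\qquad \Trd_D(y)=1,\qquad \Trd_\sE(\wt y)=1.
\end{equation}

\begin{corollary}\label{line}
The map $x\mapsto\Nrd_D(1+xy)$ sends $M_K$ onto $1+M_K$. For nonzero $x\in M_K$, the element $\Nrd_D(1+xy)-1$ is nonzero, with leading form $\wt x$.
\end{corollary}

\begin{proof}
We have $\Nrd_D(1+xy)-1=x+c_2(y)x^2+\dots+c_n(y)x^n$, with all $c_i(y)\in V_K$ by Lemma~\ref{charpoly}. This gives the second assertion, and the first follows from (H) in one variable.
\end{proof}

\subsection{Unitary involutions}\label{invol}

From now on $\tau$ is a unitary involution on $D$, so $F=K^\tau$ has $[K:F]=2$. We assume that $v|_F$ is henselian and that $K$ is tamely ramified over $F$. The latter means that either $\chr(\ov F)\ne2$, or $\ov K/\ov F$ is separable of degree $2$. Put $\sR=\gr(F)$.

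For $a\in D$, the valuations $v$ and $v\circ\tau$ agree on the field $F(a)$, since both extend $v|_F$. So $v\circ\tau=v$, and $\tau$ induces a graded involution $\wt\tau$ on $\sE$. An element fixed by $\tau$ or $\wt\tau$ is called \emph{symmetric}.

\begin{lemma}\label{sym}\hfill
\begin{enumerate}[\upshape(i)]
\item There is $\xi\in K^*$ with $\wt\tau(\wt\xi)\ne\wt\xi$. Thus $\wt\tau$ is unitary.
\item Every symmetric element of $\sE^*$ is the leading form of a symmetric element of $D^*$. Moreover, $\sT^{\wt\tau}=\sR$.
\item There are symmetric $s_1,\dots,s_{n^2}\in D^*$ whose leading forms are a $\sT$-basis of $\sE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\chr(\ov F)\ne2$, take $\xi\ne0$ with $\tau(\xi)=-\xi$. Otherwise, take $\xi\in V_K$ with $\ov\xi\notin\ov F$. Then $(X-\xi)(X-\tau(\xi))\in V_F[X]$ reduces to the minimal polynomial of $\ov\xi$, whose roots are distinct.

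(ii) By (i), $\theta=\xi/(\xi-\tau(\xi))$ has value $0$, and clearly $\theta+\tau(\theta)=1$. If $\wt a$ is symmetric, then $v(\tau(a)-a)>v(a)$. So the symmetric element
$$
\theta a+\tau(\theta a)\ =\ a+\tau(\theta)\big(\tau(a)-a\big)
$$
has leading form $\wt a$. It lies in $F$ if $a\in K$, which proves $\sT^{\wt\tau}=\sR$.

(iii) For homogeneous $z\in\sE$, put $z'=(z-\wt\tau(z))/(\wt\xi-\wt\tau(\wt\xi))$. Both $z'$ and $z-\wt\xi z'$ are homogeneous and symmetric. Hence the symmetric homogeneous elements span $\sE$ over the graded field $\sT$. Select a basis from among them, and lift it by (ii).
\end{proof}

Let $\Sigma_\tau(D)$ be the subgroup of $D^*$ generated by its symmetric elements, and let
$$
\Sigma'_\tau(D)\ =\ \{a\in D^*\mid\Nrd_D(a)\in F^*\},\qquad
\SK(D,\tau)\ =\ \Sigma'_\tau(D)\big/\Sigma_\tau(D).
$$
Here $\Sigma_\tau(D)\subseteq\Sigma'_\tau(D)$, since the reduced norm, like the reduced trace, commutes with any involution. Also, $\Sigma_\tau(D)$ is normal in $D^*$, since $bsb^{-1}=(bs\tau(b))(b\tau(b))^{-1}$. The groups $\Sigma_{\wt\tau}(\sE)$, $\Sigma'_{\wt\tau}(\sE)$ and $\SK(\sE,\wt\tau)$ are defined in the same way, with $\sE^*$ and $\sR^*$ in place of $D^*$ and $F^*$.

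\section{Henselian to graded reduction}

We begin with a weighted form of Hensel's lemma, in which the involution plays no role. The variables $X_i$ commute with $D$ and with each other. For $J=(j_1,\dots,j_N)$, we write $X^J=X_1^{j_1}\cdots X_N^{j_N}$ and $|J|=\sum_i j_i$.

\begin{lemma}\label{hensel}
Let $L$ be a subfield of $K$ with $v|_L$ henselian. Let $u_1,\dots,u_N$ be an $L$-basis of $D$ whose leading forms are linearly independent over $\gr(L)$, and put $\ga_i=v(u_i)$. Suppose that
$$
f\ =\ \textstyle\sum\limits_i u_iX_i+\sum\limits_{|J|\ge2}b_JX^J\ \in\ D[X_1,\dots,X_N],
\qquad\text{with}\quad v(b_J)\ge\sum\limits_i j_i\ga_i .
$$
Then for each $m\in M_D$ there is $t\in L^N$ with $f(t)=m$ and all $t_iu_i\in M_D$.
\end{lemma}

\begin{proof}
Write $f-m=\sum_kf_ku_k$, where
$$
f_k\ =\ -m_k+X_k+\textstyle\sum\limits_{|J|\ge2}b_{J,k}X^J\ \in\ L[X_1,\dots,X_N].
$$
By \eqref{split}, we have $v(m_k)+\ga_k>0$ and $v(b_{J,k})+\ga_k\ge\sum_ij_i\ga_i$. Since $\Gamma_D/\Gamma_L$ is finite, there are $\pi_i\in L_\sep$ with $v(\pi_i)=\ga_i$. The inequalities say that the polynomials
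$$
g_k\ =\ \pi_k\,f_k(Y_1/\pi_1,\dots,Y_N/\pi_N)
$$
have coefficients in $V_{L_\sep}$ and constant terms in $M_{L_\sep}$. Their Jacobian matrix at $0$ is the identity. By (H), the $f_k$ therefore have exactly one common zero $t\in L_\sep^N$ with $v(t_i)+\ga_i>0$ for all $i$. The group $\Gal(L_\sep/L)$ fixes the $f_k$, and it preserves $v$ because $L$ is henselian. So it fixes $t$, and $t\in L^N$.
\end{proof}

We apply this with $L=F$ and the following basis. The elements $y$ and $\xi$ are those of \eqref{y} and Lemma~\ref{sym}(i).

\begin{lemma}\label{basis}
Let $N=2n^2$. There is an $F$-basis $u_1,\dots,u_N$ of $D$, with leading forms linearly independent over $\sR$, such that $u_N=\xi y$ and each other $u_i$ is a product of two symmetric elements.
\end{lemma}

\begin{proof}
Take $s_1,\dots,s_{n^2}$ as in Lemma~\ref{sym}(iii), so that the $\wt s_i$ are a $q(\sT)$-basis of $Q$. In any central simple algebra the additive commutators span the kernel of the reduced trace, as one sees after extending scalars to a matrix algebra. So there is a set $\Lambda$ of $n^2-1$ pairs $(i,j)$ for which the elements $\wt s_i\wt s_j-\wt s_j\wt s_i$ form a basis of $\ker(\Trd_Q)$. Consider the $N$ elements
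$$
s_i=s_i\cdot1\quad(1\le i\le n^2),\qquad\quad s_is_j\quad((i,j)\in\Lambda),\qquad\quad \xi y .
$$
Apply the $\sR$-linear map $\id-\wt\tau$ to their leading forms. It kills each $\wt s_i$, and it sends the $\wt s_i\wt s_j$ to the chosen basis of $\ker(\Trd_Q)$. By \eqref{y}, it sends $\wt\xi\,\wt y$ to an element of reduced trace $\wt\xi-\wt\tau(\wt\xi)\ne0$. The last $n^2$ images are thus linearly independent. Hence an $\sR$-linear relation among the $N$ leading forms can involve only the $\wt s_i$, and so it is trivial. Since $[D:F]=N$, the elements form a basis by \eqref{split}.
\end{proof}

\begin{proposition}[Unitary Congruence Theorem]\label{congruence}
$(1+M_D)\cap\Sigma'_\tau(D)\ \subseteq\ \Sigma_\tau(D)$.
\end{proposition}

\begin{proof}
Let $a\in1+M_D$ with $\Nrd_D(a)\in F$, and take the basis of Lemma~\ref{basis}. The polynomial $f=(1+u_1X_1)\cdots(1+u_NX_N)-1$ satisfies the hypothesis of Lemma~\ref{hensel}, since its nonzero coefficients are the corresponding products of the $u_i$. Taking $m=a-1$, we obtain
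$$
a\ =\ (1+t_1u_1)\cdots(1+t_Nu_N),\qquad\text{with } t_i\in F\text{ and } t_iu_i\in M_D .
$$
For $i<N$, write $u_i=ss'$ with $s$ and $s'$ symmetric. Then
$$
1+t_iu_i\ =\ s\,(s^{-1}+t_is')\ \in\ \Sigma_\tau(D).
$$
So all these factors have reduced norm in $F^*$, and therefore so does the last factor $1+t_N\xi y$. Note that $t_N\xi\in M_K$, as $v(y)=0$. If $t_N\ne0$, then by Cor.~\ref{line} the element $\Nrd_D(1+t_N\xi y)-1$ of $F$ has leading form $\wt t_N\wt\xi$. This is impossible, since $\wt t_N\in\sR^*$ and $\wt\xi\notin\sR$. Hence $t_N=0$, and $a\in\Sigma_\tau(D)$.
\end{proof}

\begin{theorem}[{\cite[Th.~3.5]{HW2}}]\label{main}
Let $D$ be a tame division algebra over a henselian valued field $(K,v)$, with a unitary involution $\tau$. Suppose that $v$ restricts to a henselian valuation on $F=K^\tau$, and that $K/F$ is tamely ramified. Then the induced graded involution $\wt\tau$ on $\gr(D)$ is unitary, $\gr(K)^{\wt\tau}=\gr(F)$, and $a\mapsto\wt a$ induces an isomorphism
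$$
\SK(D,\tau)\ \cong\ \SK(\gr(D),\wt\tau).
$$
\end{theorem}

\begin{proof}
The assertions about $\wt\tau$ are in Lemma~\ref{sym}. Part (ii) of that lemma also gives $\rho(\Sigma_\tau(D))=\Sigma_{\wt\tau}(\sE)$, and Lemma~\ref{charpoly} gives $\rho(\Sigma'_\tau(D))\subseteq\Sigma'_{\wt\tau}(\sE)$.

Let $b\in D^*$ with $\wt b\in\Sigma'_{\wt\tau}(\sE)$. By Lemma~\ref{charpoly}, $\Nrd_D(b)$ has the same leading form as some $c\in F^*$. By Cor.~\ref{line}, there is $x\in M_K$ with $\Nrd_D(1+xy)=c/\Nrd_D(b)$. Then $b(1+xy)$ lies in $\Sigma'_\tau(D)$ and has leading form $\wt b$.

Thus $\rho$ induces an epimorphism $\Sigma'_\tau(D)\to\SK(\sE,\wt\tau)$. Its kernel is
$$
\Sigma_\tau(D)\cdot\big((1+M_D)\cap\Sigma'_\tau(D)\big),
$$
which equals $\Sigma_\tau(D)$ by Prop.~\ref{congruence}.
\end{proof}

\begin{remark}\label{nonunitary}
Lemma~\ref{hensel} also proves the Congruence Theorem \cite[Th.~B.1]{HW1}, which was not used above: \emph{if $D$ is tame over a henselian field $K$, then every $a\in1+M_D$ with $\Nrd_D(a)=1$ lies in $[D^*,D^*]$.} No involution is needed here. Let $N=n^2$, and for $i<N$ choose $x_i,z_i\in D^*$ such that the $\wt x_i\wt z_i-\wt z_i\wt x_i$ form a basis of $\ker(\Trd_Q)$. Put
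$$
f\ =\ \Big(\prod_{i<N}(1+x_iz_iX_i)\Big)(1+yX_N)\ -\ a\prod_{i<N}(1+z_ix_iX_i)\ +\ (a-1).
$$
The constant term of $f$ is $0$. Its linear coefficients are $u_i=x_iz_i-az_ix_i$ for $i<N$, and $u_N=y$. Their leading forms are the chosen commutators and $\wt y$, which are independent over $\sT$, and $v(u_i)=v(x_iz_i)$ for $i<N$. So Lemma~\ref{hensel} applies with $L=K$, and gives a solution $t$ of $f(t)=a-1$ with all $t_iu_i\in M_D$. Since $1+t_ix_iz_i$ is conjugate to $1+t_iz_ix_i$, this equation shows that $a\equiv1+t_Ny$ modulo $[D^*,D^*]$. Hence $\Nrd_D(1+t_Ny)=1$, and $t_N=0$ by Cor.~\ref{line}.
\end{remark}

\end{document}
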